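# Large Deviations and Queueing Networks: The Scope of Rate Function Identification

Claude

*Autonomous unpublished manuscript*

## Abstract

We study jump Markov models of queueing networks whose rates depend only on which queues are empty. Atar and Dupuis gave a finite dimensional formula for the rate function under structural assumptions that include the Lipschitz continuity of a family of Skorokhod Maps. We replace their assumptions by a condition on a deterministic fluid model that is necessary and sufficient. As an application we identify the rate function for a class of multiclass processor sharing networks with feedback, whose Skorokhod Maps need not be Lipschitz. For models with no special structure, we show that finite convex programs give the rate function with a polynomially small error, and that no algorithm can decide whether it vanishes at a given velocity.

## 1 Introduction

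Many queueing networks are random walks in $\mathbb Z_+^N$ whose jump rates change only when a queue becomes empty. Under a communication condition such a walk satisfies a sample path large deviation principle. The rate function is the integral of a local rate function $L$, which has one component for each face of the orthant. This paper determines when $L$ is given by the known finite dimensional formula, and what can be done when it is not.

Dupuis, Ellis and Weiss [8] proved an upper bound with an explicit local rate function $\hat L\le L$. The existence of $L$ is due to Dupuis and Ellis [7]. Atar and Dupuis [2] proved that $L=\hat L$ under two main assumptions: certain averaged jump rates are determined by the velocity, and the Skorokhod Map attached to each admissible change of rates is Lipschitz continuous. They verified these for Jackson networks, which are also treated in [12, 16], and for one processor sharing station without feedback. The Lipschitz property is hard to obtain for multiclass networks with feedback. Dupuis and Ramanan [9] prove it for a four class network under algebraic restrictions on the parameters. It is also known that $L\ne\hat L$ in general [1, 5, 13].

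The strongest general results are those of Ignatiouk-Robert [13, 14]. She completed the proof of the large deviation principle and expressed $L$ through the convergence parameters of a family of infinite matrices. In [15] she expressed the spectral radius and the essential spectral radius through the rate function. The formula for $L$ holds for every model. However, it contains a limit for which, to our knowledge, no error bound was available, and it does not say in terms of the drifts when $L=\hat L$.

Our main result, Theorem 2, characterizes the models for which $L=\hat L$. Each optimal exponential change of measure defines a piecewise constant differential inclusion in the coordinates normal to a face. We prove that $L=\hat L$ if and only if each of these inclusions has one of two properties. Either no solution can leave the origin or use a suboptimal facet, or there is a nonzero bounded solution, defined for all time, that uses only optimal facets. The assumptions of [2] imply the first property. The harder half of the theorem is necessity. There a covering argument shows that, when the second property fails, long stays far from the face are exponentially unlikely. This forces the twisted process to be positive recurrent.

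The criterion can be checked in cases where the Lipschitz property is false. Theorem 5 identifies $L$ for every network with arbitrary Markov routing that consists of one multiclass processor sharing station and any number of single class stations, and for acyclic arrangements of such networks. With two multiclass stations the formula can fail.

One would most like an exact formula for all models. Theorem 4 shows that none can be produced effectively: it is undecidable whether $L$ vanishes at a given velocity, and also whether $L=\hat L$ there. Gamarnik [10, 11] proved undecidability results for stability and for stationary large deviation rates, and we use his encoding of counter machines. His walks do not satisfy the communication condition, which forces the computation to make errors at a positive rate. We make the erroneous computations cancel by a symmetry. (For a different treatment of noise, in Hawkes processes, see [3].)

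The rates studied in [11] cannot even be approximated. In contrast, Theorem 3 shows that under the communication condition $L$ can always be approximated with a guaranteed error. On a face of codimension $d$, a convex program on a box of side $m$ gives $L$ to within $C(\log m/m)^{1/(d+1)}$. The proof adapts the cutting and regluing of paths introduced by Burago [6] and used by Tran and Yu [21] in periodic homogenization. Our paths cannot be translated in the constrained directions, so we rescale their excursions instead, by induction on $d$. We do not claim that the exponent is optimal.

Section 2 describes the model and its fluid paths, and Section 3 states the general results. Theorem 2 is proved in Section 4 and Theorem 3 in Section 5. Section 6 treats processor sharing networks and gives the example that proves Theorem 4. Two routine proofs are placed in an Appendix.

## 2 Background

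### 2.1 The model and the large deviation principle

Numbered statements of [2] are cited from its October 1998 version. We write $|\cdot|$ for the $\ell^1$ norm. For $K\subset\{1,\dots,N\}$ let $x_K=(x_i)_{i\in K}$ and
$$\mathbb Z_+^{N,K}=\{x\in\mathbb Z^N:x_K\ge0\},\qquad \mathcal F^K=\{x\in\mathbb R^N:x_K=0\},$$
and define $\mathbb R_+^{N,K}$ similarly. The set of constrained coordinates of $x$ that vanish is denoted by $I(x)$ and called the *facet* of $x$.

The *full model* is a jump Markov process $X$ on $\mathbb Z_+^N$. The following two conditions, which are Conditions 1 and 2 of [2], are assumed throughout.

**Condition 1** *The rate of the jump from $x$ to $x+v$ is a number $r_{I(x),v}$. It vanishes if $x+v\notin\mathbb Z_+^N$, and for all $v$ outside a finite set $V$.*

**Condition 2** *There is $K_0$ such that any state $x$ can be joined to any state $y$ by at most $K_0|x-y|$ jumps of positive rate.*

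The *local model* associated with $K$ lives on $\mathbb Z_+^{N,K}$. Its rates are $r_{I(x),v}$, where now $I(x)=\{i\in K:x_i=0\}$. It inherits Condition 2, as one sees by translating $x$ and $y$ far from the discarded boundaries. For this model and $\gamma\in\mathcal F^K$ let
$$\lambda_K(\gamma)=\lim_{t\to\infty}\frac1t\log E_0\big[e^{\langle\gamma,X(t)\rangle};X_K(t)=0\big].\tag{1}$$
The expectation is supermultiplicative in $t$. Hence the limit exists, and the expectation is at most $e^{t\lambda_K(\gamma)}$.

**Theorem 1 (Dupuis and Ellis [7], Ignatiouk-Robert [14, Theorem 3])** *For $\beta\in\mathcal F^K$, the local rate function is*
$$L_K(\beta)=\sup_{\gamma\in\mathcal F^K}\big[\langle\gamma,\beta\rangle-\lambda_K(\gamma)\big].$$
*For the full model, if $X(0)/n\to x$, then $X(n\,\cdot)/n$ satisfies the large deviation principle on $[0,T]$. The rate function is $\int_0^TL_{I(\phi(t))}(\dot\phi(t))\,dt$ for absolutely continuous $\phi$ with $\phi(0)=x$, and is infinite otherwise.*

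Let $\ell(c)=c\log c-c+1$. The formula of [2, Theorem 4], which is also the local rate function of the upper bound in [8], is
$$\hat L_K(\beta)=\inf\Big\{\sum_v\bar r_v\ell(c_v):\ \bar r_v=\sum_{I\subset K}\rho_Ir_{I,v},\ \ \sum_v\bar r_vc_vv=\beta\Big\}.\tag{2}$$
The infimum is over probability vectors $(\rho_I)_{I\subset K}$ and numbers $c_v\ge0$. Define
$$H_I(\alpha)=\sum_vr_{I,v}\big(e^{\langle\alpha,v\rangle}-1\big),\qquad \hat H_K=\max_{I\subset K}H_I,\qquad \hat\lambda_K(\gamma)=\min_{\alpha:\ \alpha_{K^c}=\gamma_{K^c}}\hat H_K(\alpha).$$
The minimum is attained, since $H_\emptyset$ grows superlinearly by Condition 2. The following standard facts are proved in the Appendix.

**Lemma 1** *For $\beta\in\mathcal F^K$,*
$$\hat L_K(\beta)=\sup_{\alpha\in\mathbb R^N}\big[\langle\alpha,\beta\rangle-\hat H_K(\alpha)\big].\tag{3}$$
*Moreover $\lambda_K\le\hat\lambda_K$, and $L_K=\hat L_K$ on $\mathcal F^K$ if and only if $\lambda_K=\hat\lambda_K$ on $\mathcal F^K$.*

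### 2.2 Fluid paths

Given $K$ and $\alpha\in\mathbb R^N$, call a facet $I\subset K$ *active* if $H_I(\alpha)=\hat H_K(\alpha)$, and let
$$b_I=(\nabla H_I(\alpha))_K=\sum_vr_{I,v}e^{\langle\alpha,v\rangle}v_K.$$
The pair $(K,\alpha)$ is *critical* if $\alpha$ attains the minimum in $\hat\lambda_K(\gamma)$ for some $\gamma$. By convexity, this holds if and only if there is a probability vector $\rho^*$, supported on the active facets, with
$$\sum_I\rho_I^*b_I=0.\tag{4}$$

**Definition 1** *A fluid path for $(K,\alpha)$ is a pair $(x,\rho)$ defined on a time interval. Here $x$ is a Lipschitz function with values in $\mathbb R_+^K$, $\rho$ is a measurable family of probability vectors, and for almost all $t$*
$$\dot x(t)=\sum_{I\subset K}\rho_I(t)b_I,\qquad \rho_I(t)=0\ \text{ unless } I\subset I(x(t)).$$
*The path is active if $\rho(t)$ is supported on the active facets for almost all $t$.*

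Fluid paths can be concatenated, and they are preserved by the scaling $(x(ct)/c,\rho(ct))$.

## 3 Representations for the Local Rate Function

We consider two properties of a critical pair.

**Condition U** *Every fluid path that starts at the origin is active and remains at the origin.*

**Condition O** *There is an active fluid path on $\mathbb R$ for which $x$ is bounded and not identically zero.*

The following is our main result.

**Theorem 2** *Fix $K\subset\{1,\dots,N\}$.*

1. *If every critical pair $(K,\alpha)$ satisfies Condition U, then $L_K=\hat L_K$.*
2. *One has $L_J=\hat L_J$ for all $J\subset K$ if and only if every critical pair $(J,\alpha)$ with $J\subset K$ satisfies Condition U or Condition O. In that case, all facets are active at any such pair for which Condition O fails.*

With $K=\{1,\dots,N\}$, part 2 is a necessary and sufficient condition for the upper bound of [8] to be tight. Its last assertion explains why tightness is exceptional: unless there is a nonzero bounded orbit, all $2^{|J|}$ numbers $H_I(\alpha)$ must coincide.

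Part 1 contains Theorem 4 of [2]. Assume Condition 4 and part 1 of Condition 3 of that paper, and let $(K,\alpha)$ be critical. Put $c_v=e^{\langle\alpha,v\rangle}$ and $\beta=\sum_I\rho^*_I\nabla H_I(\alpha)\in\mathcal F^K$. For a fluid path from the origin let $\phi(t)=\int_0^t\sum_I\rho_I(s)\nabla H_I(\alpha)\,ds$. By part 4 of their Condition 4, both $\phi$ and $t\mapsto\beta t$ solve the Skorokhod Problem for the input $t\,\nabla H_\emptyset(\alpha)$. Uniqueness gives $\phi(t)=\beta t$, so $x\equiv0$. Their Condition 3 then says that $\rho(t)$ and $\rho^*$ give the same averaged rates $\bar r_v$. Hence $\sum_I\rho_I(t)H_I(\alpha)=\hat H_K(\alpha)$, and the path is active. Thus Condition U holds.

**Remark:** Both conditions already occur for $K=\{i\}$. Here $b_{\{i\}}>0$ by Condition 2. At a critical pair, either both facets are active and $b_\emptyset\le0$, which gives Condition U, or only $\emptyset$ is active and $b_\emptyset=0$, which gives Condition O with a constant path. So (2) is always correct in codimension one, as is well known.

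We turn to models without special structure. Let $\Lambda_m=\{0,\dots,m\}^K$ and
$$L_K^m(\beta)=\sup_{\gamma,u}\Big[\langle\gamma,\beta\rangle-\max_{y\in\Lambda_m}\sum_vr_{I(y),v}\big(e^{\langle\gamma,v\rangle+u(y+v_K)-u(y)}-1\big)\Big].\tag{5}$$
The supremum is over $\gamma\in\mathcal F^K$ and $u:\Lambda_m\to\mathbb R$, with $u=-\infty$ outside $\Lambda_m$. This is a finite dimensional concave maximization. It is obtained from (3) by replacing the linear function $\langle\alpha_K,y\rangle$ by an arbitrary function on the box.

**Theorem 3** *Let $d=|K|$. For every $R$ there are $m_0$ and $C$ such that*
$$0\le L_K^m(\beta)-L_K(\beta)\le C\Big(\frac{\log m}{m}\Big)^{1/(d+1)}$$
*for all $m\ge m_0$ and all $\beta\in\mathcal F^K$ with $|\beta|\le R$. The constants can be computed from $R$, $N$, $K_0$, a bound on the jumps, and upper and lower bounds on the nonzero rates.*

Convergence without a rate follows from Theorem 1 and the classical truncation theory for nonnegative matrices [19]. The error bound shows that, for a fixed model, accuracy $\epsilon$ is attained by a program of size polynomial in $1/\epsilon$. The next result shows that approximation cannot be replaced by exact evaluation.

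**Theorem 4** *There is no algorithm that, given $K$ and a model with integer rates satisfying Conditions 1 and 2, decides whether $L_K(0)=0$. Nor is there one that decides whether $L_K(0)=\hat L_K(0)$.*

Whether a finite sum of entropy terms, minimized under rational linear constraints as in (2), vanishes is a question of linear programming. So no algorithm can produce an exact formula of this kind for every model.

## 4 Fluid limit considerations

This section proves Theorem 2. Fix a critical pair $(K,\alpha)$, and let $\gamma$ be the projection of $\alpha$ on $\mathcal F^K$. Let $P^\alpha$ be the law of the local model with rates $r_{I,v}e^{\langle\alpha,v\rangle}$, and put
$$Y=X_K,\qquad k(y)=\hat H_K(\alpha)-H_{I(y)}(\alpha)\ge0.$$
For $x_K=y$, the exponential change of measure gives
$$S_t(y,A):=E_y^\alpha\big[e^{-\int_0^tk(Y(s))ds};Y(t)\in A\big]=e^{-t\hat H_K(\alpha)}E_x\big[e^{\langle\alpha,X(t)-x\rangle};X_K(t)\in A\big].\tag{6}$$
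Thus $S_t$ is an irreducible sub-Markov semigroup on $\mathbb Z_+^K$. The exponential growth rate of $S_t(0,0)$ is
$$\kappa=\lambda_K(\gamma)-\hat\lambda_K(\gamma)\le0,$$
and by Lemma 1 we must decide when $\kappa=0$.

By Condition 2, $S_{1+|y|}(0,y)$ and $S_{1+|y|}(y,0)$ are at least $e^{-C(1+|y|)}$. Since $S_t(0,0)\le e^{\kappa t}$, it follows that
$$S_t(y,\mathbb B_R)\le e^{\kappa t+C(1+|y|+R)},\qquad\text{where }\mathbb B_R=\{y\in\mathbb Z_+^K:|y|\le R\}.\tag{7}$$

Call a càdlàg function $x$ with values in $\mathbb R_+^K$ an *$\epsilon$-path* if
$$\Big|x(t)-x(s)-\int_s^tb_{I(x(u))}\,du\Big|\le\epsilon\quad\text{for all } s<t.$$
The next lemma is proved in the Appendix.

**Lemma 2**

1. *Given $T$ and $\epsilon$, there is $c>0$ such that, for all large $n$ and all initial states, $Y(n\,\cdot)/n$ is an $\epsilon$-path on $[0,T]$ with $P^\alpha$-probability at least $1-e^{-cn}$.*
2. *Let $x_j$ be $\epsilon_j$-paths, on $[0,T]$ or on intervals increasing to $\mathbb R$, with $\epsilon_j\to0$ and $x_j(0)$ bounded. Along a subsequence, $x_j\to x$ locally uniformly and $\mathbf 1\{I(x_j)=I\}\to\rho_I$ weakly in $L^2_{\rm loc}$, where $(x,\rho)$ is a fluid path.*

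**Lemma 3** *Let $(x,\rho)$ be an active fluid path on $[0,T]$ such that $L_{I(x(t))}=\hat L_{I(x(t))}$ for almost all $t$. If $y_n/n\to x(0)$ and $\delta>0$, then*
$$\lim_{n\to\infty}\frac1n\log S_{nT}\big(y_n,\{y:|y-nx(T)|\le\delta n\}\big)=0.$$

**Proof:** Define $\phi$ by $\dot\phi=\sum_I\rho_I\nabla H_I(\alpha)$ and $\phi_K(0)=x(0)$. Choose the other coordinates of $\phi(0)$ so large that they stay above $1$ on $[0,T]$.

For almost all $t$, with $J=I(x(t))$, we have $\dot\phi(t)\in\mathcal F^J$. Because the path is active, $\hat H_J(\alpha)=\hat H_K(\alpha)$ and $\dot\phi(t)$ is a subgradient of $\hat H_J$ at $\alpha$. So (3) gives
$$L_J(\dot\phi(t))=\hat L_J(\dot\phi(t))=\langle\alpha,\dot\phi(t)\rangle-\hat H_K(\alpha).$$
Hence the rate function of Theorem 1 at $\phi$ equals $\langle\alpha,\phi(T)-\phi(0)\rangle-T\hat H_K(\alpha)$.

Apply the large deviation lower bound to the tube of radius $\delta'<\min(\delta,1)$ around $\phi$. In this tube the full and local models agree. By (6) the lower limit is at least $-C\delta'$, and $\delta'$ is arbitrary. The upper bound holds because $S_t$ is sub-Markov. □

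**Proof of Theorem 2, sufficiency:** Suppose that Condition U holds for $(K,\alpha)$, and let $\epsilon>0$. By part 2 of Lemma 2, there is $\epsilon'>0$ such that every $\epsilon'$-path on $[0,1]$ from the origin satisfies $|x(1)|\le\epsilon$ and $\int_0^1k(x(t))dt\le\epsilon$. By part 1 of that lemma, $S_n(0,\mathbb B_{\epsilon n})\ge e^{-\epsilon n}/2$ for large $n$. Then (7) gives $\kappa\ge-(C+1)\epsilon$. So $\kappa=0$, and part 1 of the theorem follows.

Suppose next that Condition O holds, with a path bounded by $R$, and that $L_J=\hat L_J$ for all proper subsets $J$ of $K$. Take a maximal open interval on which $x\ne0$. If this interval is bounded, then $x$ vanishes at both ends and this piece of the path can be repeated. In either case we obtain, for every $T$, an active fluid path on $[0,T]$ that is bounded by $R$ and is nonzero almost everywhere.

Lemma 3 applies to this path. With (7) it gives $0\le\kappa T+C(2R+1)$, and letting $T\to\infty$ yields $\kappa=0$. Sufficiency in part 2 now follows by induction on $|J|$. □

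**Proof of Theorem 2, necessity:** Suppose that $L_J=\hat L_J$ for all $J\subset K$, so that $\kappa=0$, and that Condition O fails for $(K,\alpha)$. We show that all facets are active and that Condition U holds. The first two steps bound the essential spectral radius of $S_1$; compare [15].

*Step 1: peaks are unlikely.* There is an integer $T$ such that no $(1/T)$-path on $[-T,T]$ satisfies
$$|x(0)|=1,\qquad\sup|x|\le4,\qquad\int_{-T}^Tk(x(t))\,dt\le1/T.$$
Otherwise part 2 of Lemma 2 would produce a path as in Condition O.

For positive integers $s,n$, the *window* of $(s,n)$ is $[s-Tn,s+Tn]$. Call $(s,n)$ a *peak* if $|Y(s)|=n$ and $|Y|\le2n$ at all integer times in the window. Suppose that $(s,n)$ is a peak, that $n$ is large, and that $Y(s+n\,\cdot)/n$ is a $(1/T)$-path on $[-T,T]$. Then this path is bounded by $4$, so the integral of $k(Y)$ over the window exceeds $n/T$. By part 1 of Lemma 2, there is therefore $c>0$ such that, for large $n$ and $s\ge Tn$,
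$$E^\alpha\Big[e^{-\int_{s-Tn}^{s+Tn}k(Y(u))du}\,\mathbf 1\{(s,n)\text{ is a peak}\}\,\Big|\,Y(u),\ u\le s-Tn\Big]\le e^{-cn}.\tag{8}$$

*Step 2: peaks cover the time spent far from the origin.* Let $\delta=c/(14T)$. Choose $R$ so that (8) holds for $n>R$ and $\sum_{n>R}e^{-cn/2}\le\delta/4$. For an integer $t$, let $\Theta_t$ be the number of integers $s\in[0,t)$ with $|Y(s)|>R$. Let $A_{M,t}$ be the event that $|Y|\le M$ at all integer times in $[0,t]$.

On this event, consider an integer $s\in[2TM,t-2TM]$ with $|Y(s)|>R$. If $(s,|Y(s)|)$ is not a peak, move to an integer time in its window at which $|Y|$ is more than twice as large, and repeat. This procedure stays in $[0,t]$ and ends at a peak $(s^*,n)$ with $n>R$. Moreover
$$|s^*-s|\le T(n/2+n/4+\cdots)\le Tn,$$
so $s$ lies in the window of this peak.

By the Vitali covering lemma, there are peaks $(s_j,n_j)$, with $n_j>R$ and with disjoint windows in $[0,t]$, whose threefold enlargements cover all such $s$. Hence $\Theta_t\le7T\sum_jn_j+4TM$. Summing over all families of disjoint windows and using (8) repeatedly, we get
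$$E_0^\alpha\big[e^{\delta\Theta_t-\int_0^tk(Y(u))du};A_{M,t}\big]\le e^{4TM\delta}\prod_{1\le s\le t}\ \prod_{n>R}\big(1+e^{-cn/2}\big)\le e^{4TM\delta}e^{\delta t/4}.$$

Put $S=S_1$ and $\tilde S(y,y')=e^{\delta\mathbf 1\{|y|>R\}}S(y,y')$. The last display bounds the $(0,0)$ entry of the $t$th power of the restriction of $\tilde S$ to $\mathbb B_M$. These entries are supermultiplicative, so the factor $e^{4TM\delta}$ can be dropped. Letting $M\to\infty$ gives $\tilde S^t(0,0)\le e^{\delta t/4}$.

By irreducibility, the function $g(y)=\sum_{t\ge0}e^{-\delta t/2}\tilde S^t(y,0)$ is then finite and positive. It satisfies $\tilde Sg\le e^{\delta/2}g$, that is,
$$Sg\le e^{-\delta/2}g\ \text{ outside }\mathbb B_R,\qquad Sg\le e^{\delta/2}g\ \text{ on }\mathbb B_R.\tag{9}$$

*Step 3: all facets are active.* Suppose that $\sum_tS^t(0,0)<\infty$. Then $u=\sum_tS^t\mathbf 1_{\mathbb B_R}$ is finite and positive, and $Su=u-\mathbf 1_{\mathbb B_R}$. In particular $Su\le(1-\eta)u$ on $\mathbb B_R$ for some $\eta>0$. Let $h=g^\theta u^{1-\theta}$. For small $\theta>0$, Hölder's inequality and (9) give
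$$Sh\le(Sg)^\theta(Su)^{1-\theta}\le e^{-\theta\delta/2}h$$
everywhere. This implies $\kappa\le-\theta\delta/2$, a contradiction.

Therefore $S$ is recurrent. An irreducible recurrent substochastic matrix is stochastic. So $k\equiv0$, and all facets are active.

*Step 4: no fluid path leaves the origin.* Let $\tau$ be the first integer time at which $Y\in\mathbb B_R$. It is finite by recurrence, and (9) gives
$$g(y)\ge\big(\min_{\mathbb B_R}g\big)\,E^\alpha_ye^{\delta\tau/2}.$$
The rates and jumps are bounded, so there is $c'>0$ such that $\tau\ge c'|y|$ with probability at least $1/2$ when $|y|$ is large. Thus $g$ grows at least exponentially.

On the other hand, (9) gives $Sg\le e^{-\delta/2}g+C$, so $S^ng(0)$ is bounded. It follows that $S_n(0,\{|y|\ge\epsilon n\})$ decays exponentially for every $\epsilon>0$.

Suppose that some fluid path from the origin is not identically zero. By scaling we may assume that $x(1)\ne0$. The path is active by Step 3, so Lemma 3 contradicts the exponential decay. Hence Condition U holds. The same argument applies with any $J\subset K$ in place of $K$. □

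## 5 Splitting of paths

Theorem 3 will follow from an inequality which says that a long path can be split into two rescaled paths with little loss of weight.

Let $B\ge2$. Call a nonnegative matrix $p$ on $\mathbb Z_+^{N,K}$ *$B$-regular* if it has the following properties.

- The entry $p(x,x+v)$ depends only on $I(x)$ and $v$.
- The row sums and the lengths of the jumps are at most $B$, and the nonzero entries are at least $1/B$.
- Any $x$ is joined to any $y$ by at most $B|x-y|$ steps of positive weight.

Dropping a constraint $i\in K$, as in Section 2.1, gives a $B$-regular matrix $p^{(i)}$. In the next two statements the constants depend only on $N$ and $B$.

For $\xi=(x,y,t)$ write
$$\|\xi\|=\big(3B(|x|+|y|)+2|t|\big)\log B,\qquad[\xi]=t+|x-y|.$$
For $x,y\in\mathbb R_+^{N,K}$ and $t\ge0$ define
$$W(\xi)=\max_{\xi'=(x',y',n)}\big[\log p^n(x',y')-\|\xi-\xi'\|\big],$$
where $x',y'\in\mathbb Z_+^{N,K}$ and $n\in\mathbb Z_+$. Define $W^{(i)}$ from $p^{(i)}$ in the same way.

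**Lemma 4**

1. *$W$ is 1-Lipschitz for $\|\cdot\|$, and $W(0)\ge0$. Translating $x$ and $y$ by a common vector of $\mathcal F^K$ changes $W$ by at most $C$.*
2. *$|W(\xi)|\le C(1+[\xi])$, and every maximizer satisfies $|x-x'|+|y-y'|+n\le C(1+[\xi])$.*
3. *$W(x,y,t)+W(y,z,t')\le W(x,z,t+t')$.*
4. *There is $C_1$ such that $|W(\xi)-W^{(i)}(\xi)|\le C$ whenever $i\in K$ and $x_i\ge C_1[\xi]$.*

**Proof:** Part 1 follows from the definition and the invariance of $p$ under integer translations in $\mathcal F^K$.

Since $\log p^n\le n\log B$, the quantity being maximized is at most $t\log B-\|\xi-\xi'\|/2$. The choice $n=0$, with $x'=y'$ next to $x$, gives at least $-C(1+[\xi])$. This proves part 2 and shows that the maximum is attained.

For part 3, take maximizers $(x',y',n)$ and $(y'',z',n')$. Join $y'$ to $y''$ by $j\le B|y'-y''|$ steps. These steps cost at most $j\log B$ in the logarithm of the weight and $2j\log B$ in the time penalty. The total is covered by the penalties $3B(|y-y'|+|y-y''|)\log B$, which are no longer paid.

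For part 4, shift $x$ and $y$ by $C_1e_i$. This changes $W$ and $W^{(i)}$ by a bounded amount. If $C_1$ is large, then by part 2 all paths counted by a maximizer of either function keep their $i$th coordinate positive. So the two shifted values are equal. □

Let $\omega_d(t)=t^{d/(d+1)}(\log t)^{1/(d+1)}$.

**Proposition 1** *Let $d=|K|$. For all $\xi$ and all $s\in[0,1]$,*
$$W(\xi)\le W(s\xi)+W((1-s)\xi)+C\omega_d(2+[\xi]).$$

We will use a theorem of Stromquist and Woodall [20]. Given $q$ nonatomic probability measures on an interval and $s\in[0,1]$, there is a union of at most $q$ subintervals that has measure $s$ for each of them.

**Proof:** It suffices to prove, for lattice points $\xi=(x,y,n)$, that
$$\log p^n(x,y)\le W(s\xi)+W((1-s)\xi)+C\omega_d(n+2).\tag{10}$$
Indeed, one applies (10) to a maximizer $\xi'$. The Lipschitz errors $s\|\xi-\xi'\|$ and $(1-s)\|\xi-\xi'\|$ then add up to the penalty in the definition of $W$. We may assume that $p^n(x,y)>0$ and, by part 2 of Lemma 4, that $n$ is large. The proof is by induction on $d$.

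If $d=0$, then $p^n(x,y)$ is a sum of polynomially many terms $n!\prod_vp_v^{k_v}/k_v!$, where $k_v$ counts the steps in direction $v$. By Stirling's formula, the logarithm of such a term is $\Phi(k)+O(\log n)$, where
$$\Phi(k)=\sum_vk_v\log(p_v|k|/k_v).$$
The function $\Phi$ is positively homogeneous. Take the largest term, and write $k=k'+k''$ with nonnegative integer vectors such that $|k'_v-sk_v|\le1$. This rounding changes $\Phi$ by $O(\log n)$. The term of $k'$ is a lower bound for $p^{|k'|}$ between two points at bounded distance from $sx$ and $sy$, and similarly for $k''$. This gives (10).

Now let $d\ge1$ and $h=\lceil\omega_d(n)\rceil$. Choose integers $0=t_0<\dots<t_q=n$ whose gaps lie between $h$ and $2h$. Over each gap there are at most $(4Bh+1)^N$ possible increments. Hence there are points $x=y_0,\dots,y_q=y$, with $|y_j-y_{j-1}|\le2Bh$, such that
$$\log p^n(x,y)\le\sum_jW(\xi_j)+C\frac nh\log h,\qquad\xi_j=(y_{j-1},y_j,t_j-t_{j-1}).\tag{11}$$

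Call $y_j$ *low* if all its coordinates in $K$ are at most $2(C_1(1+B)+B)h$. Suppose that one end of the $j$th step is not low. Then the hypothesis of part 4 of Lemma 4 holds for $\xi_j$ and some $i\in K$. It is homogeneous, so it also holds for all multiples of $\xi_j$. The induction hypothesis for $p^{(i)}$ therefore gives
$$W(\xi_j)\le W(\theta\xi_j)+W((1-\theta)\xi_j)+C\omega_{d-1}(h)\quad\text{for all }\theta\in[0,1].\tag{12}$$
If both ends are low, the same inequality holds with error $Ch$, and with no error when $\theta\in\{0,1\}$.

We claim that there are $\theta_1,\dots,\theta_q\in[0,1]$ with the following properties, where $\theta_0=\theta_{q+1}=s$.

- (a) $\sum_j\theta_j(t_j-t_{j-1})=sn$ and $\sum_j\theta_j(y_j-y_{j-1})_{K^c}=s(y-x)_{K^c}$.
- (b) There are at most $C$ indices $j$ with $\theta_j\ne\theta_{j+1}$, and for each of them $y_j$ is low.
- (c) At most $C$ steps with two low ends have $\theta_j\notin\{0,1\}$.

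Put $\theta_j=s$ for the steps before the first low point and after the last one, and for all steps if there is no low point. The time interval between the first and last low points is divided into *blocks* by the low points. On this interval consider Lebesgue measure. For each $i\notin K$, consider also the measure whose density on a block is $B+1$ plus the mean velocity of the $i$th coordinate over that block. These densities are positive.

By [20] there is a union $U$ of at most $N+1$ intervals that carries the fraction $s$ of each of these measures. For every step in a block, let $\theta_j$ be the fraction of that block covered by $U$. Property (a) follows. Properties (b) and (c) hold because $U$ has at most $2N+2$ endpoints.

We now reassemble the steps $\theta_j\xi_j$. By part 3 of Lemma 4, each run of steps with a constant value of $\theta_j$ merges into a single term. By (b) there are at most $C$ runs. Translate them in $\mathcal F^K$ so that, in the coordinates outside $K$, the first starts at $sx$ and each later one starts where its predecessor ends. By (a), the last run ends at $sy$ in these coordinates, and the total time is $sn$. By (b), the mismatch in the coordinates of $K$ is at most $Ch$ at every junction and at both ends. Parts 1 and 3 of Lemma 4 give
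$$\sum_jW(\theta_j\xi_j)\le W(s\xi)+Ch.$$
The same holds with $1-\theta_j$ and $1-s$.

Combining these bounds with (11), (12) and (c), we obtain (10) with the error
$$C\Big(h+\frac nh\,\omega_{d-1}(h)\Big)=C\Big(h+n\Big(\frac{\log h}h\Big)^{1/d}\Big)\le C'\omega_d(n).$$
□

**Proof of Theorem 3:** The case $d=0$ is trivial, so let $d\ge1$. Let $Q$ exceed every total jump rate by at least $1$. For $\gamma\in\mathcal F^K$ define a matrix on $\mathbb Z_+^K$ by
$$p(y,y')=\sum_{v:\,v_K=y'-y}r_{I(y),v}e^{\langle\gamma,v\rangle}+\Big(Q-\sum_vr_{I(y),v}\Big)\mathbf 1\{y=y'\}.$$
Let $\varrho=\lim_np^n(0,0)^{1/n}$, and let $\varrho_m$ be the spectral radius of the restriction of $p$ to $\Lambda_m$. Then $1\le\varrho_m\le\varrho$.

The expectation in (1) equals $e^{-Qt}\sum_nt^np^n(0,0)/n!$, so $\lambda_K(\gamma)=\varrho-Q$. The Collatz–Wielandt formula turns (5) into
$$L_K^m(\beta)=\sup_\gamma\big[\langle\gamma,\beta\rangle-(\varrho_m-Q)\big].$$
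In particular $L^m_K\ge L_K\ge0$.

By Condition 2, for each $j\notin K$ there are paths from $0$ to $\pm e_j$ with at most $K_0$ jumps. Their projections are loops in a fixed box $\Lambda_{m_0}$. Hence $\varrho_m\ge c\,e^{|\gamma|/(NK_0)}$ for $m\ge m_0$. For $|\beta|\le R$, the last supremum can therefore be restricted to a compact set of $\gamma$ that does not depend on $m$. On this set $p$ is $B$-regular for a single $B$. It remains to bound $\varrho-\varrho_m$.

Put $w(t)=W(0,0,t)$. Proposition 1 gives $w(2t)\le2w(t)+C\omega_d(t)$ for $t\ge2$, and we have $w(n)\ge\log p^n(0,0)$. Iterating,
$$\log\varrho\le\liminf_{j\to\infty}\frac{w(2^jn)}{2^jn}\le\frac{w(n)}n+\frac Cn\sum_{j\ge0}2^{-j}\omega_d(2^jn)\le\frac{w(n)}n+C'\frac{\omega_d(n)}n.$$

Let $(x',y',n')$ be a maximizer for $w(n)$. Join $0$ to $x'$ and $y'$ to $0$, using $j\le B(|x'|+|y'|)$ steps in all. By part 2 of Lemma 4, $n'+j\le Cn$. So if $n=\lfloor m/C''\rfloor$ with $C''$ large, every loop at $0$ of length $n'+j$ stays in $\Lambda_m$. This gives
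$$B^{-j}p^{n'}(x',y')\le p^{n'+j}(0,0)\le\varrho_m^{\,n'+j}.$$
Since $0\le\log\varrho_m\le\log B$, the penalty in $W$ absorbs the terms in $j$ and in $n'-n$. Therefore $w(n)\le n\log\varrho_m$, and
$$\varrho-\varrho_m\le B(\log\varrho-\log\varrho_m)\le C\,\omega_d(m)/m.$$
This is the stated bound. Every constant in the argument is effective. □

## 6 Examples

### 6.1 Networks of processor sharing stations

The classes $1,\dots,N$ are partitioned into stations. Class $i$ has an arrival rate $a_i\ge0$, a service rate $\sigma_i>0$ and a weight $f_i>0$. After service, a class $i$ customer joins class $j\ne i$ with probability $p_{ij}$ and leaves with probability $p_{i0}$. We assume that every class can be reached from outside and leads to the exit.

On the facet $I$, a class $i$ at station $s$ receives the fraction
$$\mu_i(I)=\frac{f_i}{\sum_{j\in s\setminus I}f_j}\quad\text{if } i\notin I,\qquad\mu_i(I)=0\quad\text{if } i\in I$$
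of the server. With $e_0=0$, the jump rates are $r_{I,e_i}=a_i$ and $r_{I,e_j-e_i}=\mu_i(I)\sigma_ip_{ij}$. Condition 1 is clear. Condition 2 holds because a customer can be added to, or removed from, any class in at most $N$ jumps.

Let $\mathcal T_K$ be the convex hull of the vectors $\mu(I)$, $I\subset K$. The *station graph* has an arrow from $s$ to $s'$ when $p_{ij}>0$ for some $i\in s$ and $j\in s'$.

**Theorem 5** *Suppose that each strongly connected component of the station graph contains at most one station with more than one class. Then, for all $K$ and $\beta\in\mathcal F^K$,*
$$L_K(\beta)=\inf\sum_{i=1}^N\Big[a_i\ell(c_i)+\tau_i\sigma_i\sum_{j=0}^Np_{ij}\ell(c_{ij})\Big],\tag{13}$$
*where the infimum is over $\tau\in\mathcal T_K$ and $c_i,c_{ij}\ge0$ such that*
$$\sum_i\Big[a_ic_ie_i+\tau_i\sigma_i\sum_jp_{ij}c_{ij}(e_j-e_i)\Big]=\beta.$$
*Conversely, for any partition in which two stations have more than one class, there are rates, weights and routing probabilities for which (13) fails.*

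Both examples of [2] are special cases of the first assertion.

**Proof:** Formula (13) is (2) for this model, so it suffices to verify Condition U at every critical pair $(K,\alpha)$. The twisted rates define another network with the same weights and the same possible routes. We use the letters $a,\sigma,p$ for its parameters.

Let $(x,\rho)$ be a fluid path from the origin. With $\rho^*$ as in (4), put
$$\tau(t)=\sum_I\rho_I(t)\mu(I),\qquad\tau^*=\sum_I\rho^*_I\mu(I),\qquad D=\tau-\tau^*.$$
We show that $x\equiv0$ and $D=0$ almost everywhere. Since $H_I(\alpha)$ is an affine function of $\mu(I)$, this also shows that the path is active. All statements about derivatives and about $D$ below hold for almost all $t$.

We treat the components in topological order. Let $\mathcal C$ be the set of classes in one component, and suppose that $D=0$ on all upstream components. Subtracting (4) from the equation for $\dot x$ gives
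$$\dot x_i=\sum_{j\in\mathcal C}\sigma_jp_{ji}D_j-\sigma_iD_i,\qquad i\in\mathcal C\cap K.\tag{14}$$
Call class $i$ *backlogged* at time $t$ if $i\notin K$ or $x_i(t)>0$. We use two facts.

- (a) If $D\ge0$ on the backlogged classes of $\mathcal C$, then $D\ge0$ on $\mathcal C$. Indeed, $\dot x_i=0$ for the other classes, and the routing matrix restricted to them has spectral radius less than one.
- (b) A backlogged class that is alone at its station has $D_i=1-\tau_i^*\ge0$, with equality if $i\notin K$.

For $A\subset\mathcal C$ and $i\in\mathcal C\cap K$, let $w_i$ be the expected service time that a class $i$ customer requires in the classes of $A$ before it first leaves $\mathcal C\cap K$. Put $w_i=0$ for other $i$. The workload $Z_A=\sum_iw_ix_i$ is nonnegative and starts at zero, and $w_i>0$ for $i\in A\cap K$. By (14),
$$\dot Z_A=-\sum_{j\in A\cap K}D_j+\sum_{j\in\mathcal C\setminus K}\sigma_jD_j\sum_ip_{ji}w_i.\tag{15}$$
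Let $s$ be the multiclass station of $\mathcal C$, or any station of $\mathcal C$ if there is none.

Suppose first that $s\subset K$. By (b) and (15), $\dot Z_s=-\sum_{j\in s}D_j$. If $s$ has a backlogged class, then $\sum_{j\in s}\tau_j=1$, so $\dot Z_s\le0$. If it has none, then $D\ge0$ on $\mathcal C$ by (a) and (b), and again $\dot Z_s\le0$. Thus $Z_s\equiv0$, and no class of $s$ is ever backlogged.

Suppose next that $s\not\subset K$, so that $\sum_{j\in s}D_j=0$. Let
$$\nu(t)=\sum_I\frac{\rho_I(t)}{\sum_{j\in s\setminus I}f_j},$$
and define $\nu^*$ from $\rho^*$ in the same way. A backlogged class $j\in s$ has $D_j\ge f_j(\nu-\nu^*)$, with equality if $j\notin K$. So (15) shows that $\dot Z_s$ is a positive constant times $\nu-\nu^*$.

If $\nu>\nu^*$, then $D\ge0$ on $\mathcal C$ by (a) and (b), and $D_j>0$ for $j\in s\setminus K$. This contradicts $\sum_{j\in s}D_j=0$. Hence $\dot Z_s\le0$, which gives $Z_s\equiv0$ and $\nu=\nu^*$.

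In both cases, (a) and (b) now show that $D\ge0$ on $\mathcal C$ and $D=0$ on $\mathcal C\setminus K$. Then (15) gives $\dot Z_{\mathcal C}=-\sum_{j\in\mathcal C\cap K}D_j\le0$. Therefore $Z_{\mathcal C}\equiv0$, and both $x$ and $D$ vanish on $\mathcal C$. This proves the first assertion.

For the converse we use the routes of Rybko and Stolyar [18]. The stations are $\{1,4\}$ and $\{2,3\}$, and the routes are $1\to2\to$ exit and $3\to4\to$ exit. Take
$$a_1=a_3=1,\qquad\sigma_1=\sigma_3=2,\qquad\sigma_2=\sigma_4=1,\qquad f_1=f_3=1,\qquad f_2=f_4=3.$$
For $K=\{2,4\}$ and $\alpha=0$ all facets are active. In the coordinates $(x_2,x_4)$,
$$b_\emptyset=\big(-\tfrac14,-\tfrac14\big),\qquad b_{\{4\}}=\big(\tfrac54,\tfrac12\big),\qquad b_{\{2\}}=\big(\tfrac12,\tfrac54\big).$$
The origin is interior to the convex hull of these vectors, so the pair is critical.

On either axis, away from the origin, the fluid velocity is $1/4$ in the outward direction. Hence a fluid path can leave the origin, and Condition U fails. A path on $\mathbb R$ that meets the open quadrant is unbounded backward in time. Any other nonzero path is unbounded forward in time. So Condition O fails too, and Theorem 2 shows that (13) is false for some subset of $K$.

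If the partition has further classes, give them their own arrivals, immediate exit and small weights, and leave them outside $K$. This changes the vectors $b_I$ only slightly, and the argument is unaffected. □

**Remark:** Theorem 5 does not follow from [2], even for the line $1\to2\to3\to$ exit with stations $\{1,3\}$ and $\{2\}$. Let $f_3>f_1$ and $K=\{2,3\}$. Condition 4 of [2] must cover changed rates with $k=\sigma_1/\sigma_3\in(1,f_3/f_1)$ and $\sigma_2$ large, since these admit a velocity in $\mathcal F^K$.

In the coordinates $(x_2,x_3)$, the directions of constraint are then $(1,-1)$ on $\{x_2=0\}$ and $(k,1)$ on $\{x_3=0\}$. Take two inputs that differ by a small constant $(\delta,0)$, and push the solutions against these two faces in turn. Their difference becomes $(0,\delta)$ and then $(-k\delta,0)$. Repetition amplifies it by any power of $k$, so the Skorokhod Map is not Lipschitz. This mechanism is classical; see [4].

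### 6.2 A model that runs a counter machine

**Proof of Theorem 4:** A two-counter machine has control states $1,\dots,q$, where $q>1$. It starts in state $1$ with empty counters and halts on reaching state $q$. Each step selects a new control state and changes one counter by at most one. The step depends on the current control state and on which counters are zero. Whether such a machine halts is undecidable [17].

Our model has coordinates $y_1,\dots,y_q$ for the control states, $y_{q+1},y_{q+2}$ for the counters, and three further coordinates $u,w,z$. As in [10], control state $i$ is encoded by $(y_1,\dots,y_q)=e_i$. Call a state *signed* if exactly one of $u,w$ is positive. With $M=q+5$, the transitions are as follows.

1. Each of $u,w$ decreases by one at rate $M$ when it is positive. Each increases by one at rate $1$, except that in a signed state the positive one does not increase.
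2. In states that are not signed, each $y_i$ increases by one at rate $1$, and decreases by one at rate $M$ when it is positive.
3. In a signed state where $y_q=0$ and exactly one of $y_1,\dots,y_{q-1}$ is positive, a step of the machine occurs at rate $1$. It moves one unit from the current control coordinate to the next one and updates the counter.
4. When $y=0$ and $u=w=0$, the process jumps at rate $1$ to $y=e_1$, $u=1$, $w=0$.
5. The coordinate $z$ jumps by $+1$ and by $-1$, each at rate $1$. In signed states with $y_q>0$ it has one more jump at rate $1$, which is $+1$ if $u>0$ and $-1$ if $w>0$. Jumps below zero are suppressed.

Condition 1 is clear. Every state can reach, and be reached from, a state with $u,w>0$ in at most two jumps. Among such states all coordinates move freely. So Condition 2 holds.

Let $K$ consist of all coordinates except $z$, and let $Y=(y,u,w)$. Away from the origin, $|Y|$ has bounded jumps and drift at most $-1$. Hence $Y$ has a stationary law $\pi$, and its return time to the origin has an exponential moment.

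Let $G$ be the generator of $Y$ with transition 4 removed. It is also irreducible and positive recurrent, and it commutes with the exchange of $u$ and $w$, which we denote by a prime. Let $x_k$ be the state in which $(u,w)=(1,0)$ and $y$ encodes the configuration of the machine after $k$ steps. Put $\Delta_k=\delta_{x_k}-\delta_{x_k'}$.

From both $x_k$ and $x'_k$, transition 1 leads at rate $M$ to the same state with $u=w=0$, and at rate $1$ to the same state with $u=w=1$. These contributions cancel in $\Delta_kG$. Consequently
$$\Delta_kG=\begin{cases}-(M+2)\Delta_k+\Delta_{k+1}&\text{if the machine has not halted at step }k,\\-(M+1)\Delta_k&\text{if it halts at step }k.\end{cases}$$
Stationarity of $\pi$ gives $(\pi-\pi')G=-\pi(0)\Delta_0$. This equation has at most one summable solution of total mass zero, since every summable invariant signed measure of $G$ is a multiple of its stationary law. Therefore
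$$\pi-\pi'=\pi(0)\sum_k\eta_k\Delta_k,$$
where $\eta_k=(M+2)^{-k-1}$ before halting, and the sum ends with $\eta_n=(M+2)^{-n}/(M+1)$ if the machine halts at step $n$.

In the local model the stationary drift of $z$ is
$$\beta_0=(\pi-\pi')\{y_q>0,\ u>0,\ w=0\}.$$
Thus $\beta_0>0$ if the machine halts, and $\beta_0=0$ if it does not.

If $\beta_0=0$, the ergodic theorem gives $P_0(|z(t)|\le\epsilon t,\ Y(t)=0)\to\pi(0)$ for every $\epsilon>0$. So $\lambda_K\ge0$ everywhere, and $L_K(0)=0$.

If $\beta_0>0$, let $\tau$ be the length of a cycle of $Y$ from the origin, and let $\zeta$ be the increment of $z$ over this cycle. Both have exponential moments, and $E\zeta=\beta_0E\tau>0$. Hence $Ee^{\gamma\zeta+\delta\tau}<1$ for some $\gamma<0$ and $\delta>0$, which can be taken arbitrarily close to zero. Summing over cycles gives
$$\int_0^\infty e^{\delta t}E_0\big[e^{\gamma z(t)};Y(t)=0\big]dt<\infty.$$
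So $\lambda_K(\gamma)\le-\delta$, and $L_K(0)\ge\delta>0$.

We have shown that $L_K(0)=0$ if and only if the machine never halts. This proves the first assertion. Next, $\hat L_K(0)=0$ if and only if $0$ lies in the convex hull of the vectors $\nabla H_I(0)$, $I\subset K$, and this is decidable. Since $0\le\hat L_K\le L_K$, we have $L_K(0)=0$ if and only if $\hat L_K(0)=0$ and $L_K(0)=\hat L_K(0)$. The second assertion follows. □

## 7 Appendix

**Proof of Lemma 1:** Fix $\rho$. The infimum over $c$ in (2) is a convex function of $\beta$, and it is lower semicontinuous because $\ell$ is superlinear. Since $\sup_c[ac-\ell(c)]=e^a-1$, its conjugate is $\sum_I\rho_IH_I$. So this infimum equals
$$\sup_\alpha\Big[\langle\alpha,\beta\rangle-\sum_I\rho_IH_I(\alpha)\Big].$$
The minimax theorem on the compact simplex of vectors $\rho$ gives (3).

For $\beta\in\mathcal F^K$ the term $\langle\alpha,\beta\rangle$ does not involve $\alpha_K$. Hence $\hat L_K$ is the Legendre transform of $\hat\lambda_K$. The process $\exp(\langle\alpha,X(t)\rangle-t\hat H_K(\alpha))$ is a supermartingale, which gives $\lambda_K\le\hat\lambda_K$. Both functions are finite and convex, so they are equal if and only if their Legendre transforms are equal. □

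**Proof of Lemma 2:** Under $P^\alpha$, the process $Y(t)-Y(0)-\int_0^tb_{I(Y(s))}ds$ is a martingale with bounded jumps and bounded jump rates. Part 1 is the exponential maximal inequality for this martingale.

In part 2, $x_j$ is within $\epsilon_j$ of a function whose Lipschitz constant does not depend on $j$. The Arzelà–Ascoli theorem and weak compactness give limits $x$ and $\rho$, and these satisfy $\dot x=\sum_I\rho_Ib_I$. If $x_i(t)>0$, then the $i$th coordinate of $x_j$ is positive on a fixed neighborhood of $t$ for all large $j$. So $\rho_I=0$ almost everywhere on that neighborhood for every $I$ that contains $i$. □

## References

[1] M. Alanyali and B. Hajek. On large deviations of Markov processes with discontinuous statistics. *Ann. Appl. Probab.* 8 (1998), 45–66.

[2] R. Atar and P. Dupuis. Large deviations and queueing networks: methods for rate function identification. *Stochastic Process. Appl.* 84 (1999), 255–296.

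[3] B. Baeumer and C. Kresin. Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

[4] A. Bernard and A. El Kharroubi. Régulations déterministes et stochastiques dans le premier "orthant" de $\mathbb R^n$. *Stochastics Stochastics Rep.* 34 (1991), 149–167.

[5] V. M. Blinovskii and R. L. Dobrushin. Process level large deviations for a class of piecewise homogeneous random walks. In *The Dynkin Festschrift*, Birkhäuser, 1994, 1–59.

[6] D. Burago. Periodic metrics. *Adv. Soviet Math.* 9 (1992), 205–210.

[7] P. Dupuis and R. S. Ellis. The large deviation principle for a general class of queueing systems I. *Trans. Amer. Math. Soc.* 347 (1995), 2689–2751.

[8] P. Dupuis, R. S. Ellis and A. Weiss. Large deviations for Markov processes with discontinuous statistics I: general upper bounds. *Ann. Probab.* 19 (1991), 1280–1297.

[9] P. Dupuis and K. Ramanan. A multiclass feedback queueing network with a regular Skorokhod Problem. *Queueing Systems* 36 (2000), 327–349.

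[10] D. Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. *Math. Oper. Res.* 27 (2002), 272–293.

[11] D. Gamarnik. Computing stationary probability distributions and large deviation rates for constrained random walks. The undecidability results. arXiv:math/0204268.

[12] I. Ignatiouk-Robert. Large deviations of Jackson networks. *Ann. Appl. Probab.* 10 (2000), 962–1001.

[13] I. Ignatiouk-Robert. Sample path large deviations and convergence parameters. *Ann. Appl. Probab.* 11 (2001), 1292–1329.

[14] I. Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. *Ann. Probab.* 33 (2005), 1479–1508.

[15] I. Ignatiouk-Robert. On the spectrum of Markov semigroups via sample path large deviations. *Probab. Theory Related Fields* 134 (2006), 44–80.

[16] M. Lelarge. Sample path large deviations for queueing networks with Bernoulli routing. arXiv:math/0602130.

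[17] M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

[18] A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. *Problems Inform. Transmission* 28 (1992), 199–220.

[19] E. Seneta. *Non-negative Matrices and Markov Chains*, 2nd ed. Springer, 1981.

[20] W. Stromquist and D. R. Woodall. Sets on which several measures agree. *J. Math. Anal. Appl.* 108 (1985), 241–248.

[21] H. V. Tran and Y. Yu. Optimal convergence rate for periodic homogenization of convex Hamilton–Jacobi equations. arXiv:2112.06896.

*Mathematics Subject Classification.* Primary 60F10, 60K25; Secondary 60J27, 03D35.
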